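\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\Hilb}{\mathcal{H}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{A sharp threshold for inferring topology\\ of quantum phase space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How coarse may a quantum measurement be and still reveal the topology of the phase space? We answer this question for two consecutive registrations in the Berezin-Toeplitz quantization, assuming nothing about the sensors except a bound $\epsilon$ on their range. If $\epsilon=\bigo((\hbar\log(1/\hbar))^{1/4})$, the statistics, known modulo $\bigo(\hbar^\infty)$, determine the phase space up to homeomorphism. If $\epsilon$ is of larger order, any two phase spaces of equal dimension can produce the same statistics to this accuracy. We also show that under the hypotheses of Polterovich's theorem on homological inference, a single value of the range suffices to recover the homotopy type.
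\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{P}, Polterovich proposed the following experiment. A closed symplectic manifold $M$ is covered by finitely many sensors, a quantum particle is registered twice in succession, and one records the probability $p_{zw}$ of the outcome $(z,w)$. The main theorem of \cite{P} recovers the homology of $M$, with coefficients in a field, from these probabilities. The sensors there are smooth and roughly round, the experiment is run with two nested values of the range, and $\hbar$ has to be small depending on the sensors. The homotopy type is obtained in \cite{P} for some special sensors, and its recovery in the setting of the main theorem is posed as a problem.

In the present note we solve this problem, and then remove the assumptions on the sensors. They may be non-smooth, disconnected, arbitrarily numerous and dependent on $\hbar$. Only their range $\epsilon$ is restricted. The relevant unit of length is the \emph{tunneling length}
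$$\ell:=\sqrt{\hbar\log(1/\hbar)}\;,$$
the order of the distance which the particle covers between two registrations with a polynomially small probability. The recipe runs as follows.

\begin{itemize}
\item[{\bf 1.}] Using a single network, find $p_{zw}$ and $p_z=\sum_w p_{zw}$.
\item[{\bf 2.}] Join $z$ and $w$ by an edge if $p_{zw}\geq\hbar^m p_zp_w$. Let $Q^k$ be the complex whose simplices are the sets of sensors of diameter $\leq k$ in this graph.
\item[{\bf 3.}] For suitable $m$ and $k$, the inclusion $Q^1\subset Q^k$ has an image in the homotopy category, and this image is $M$.
\end{itemize}

The recipe works for the sensors of \cite{P}, and for all sensors of range $\epsilon=\bigo(\sqrt\ell)$. Our main result, Theorem \ref{thm-main}, says that at such ranges the data determine even the homeomorphism type, and that the order $\sqrt\ell$ is optimal, logarithm included. Above it, every phase space can be disguised as any other one of the same dimension. There is a second threshold at $\epsilon\asymp\ell$, up to which the data determine the Riemannian metric.

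Here is the origin of the square root. A sensor can be crossed in about $\epsilon/\ell$ tunneling steps, each of them visible in the data. In another phase space with the same data, each step has length at most of order $\epsilon$. Hence the two phase spaces agree up to an error of order $\epsilon^2/\ell$.

Let us mention related work. Chazal and Oudot \cite{CO} recover homology and homotopy groups from a nested pair of Rips complexes intertwined with \v{C}ech complexes, and Proposition \ref{prop-image} below adapts their argument. A single Rips complex has the right homotopy type when distances are known almost exactly, by a theorem of Latschev \cite{L}; see \cite{OW} for recent extensions. Our data give distances only up to a factor of order $\epsilon/\ell$, which may be unbounded. Non-smooth sensors which do not depend on $\hbar$ are treated in Charles' appendix to \cite{P}. The Markov chain of repeated measurements is studied from the spectral viewpoint in \cite{IKPS}. The passage to homeomorphisms follows Ferry \cite{F}.

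The model is recalled in Section \ref{sec-model} and the results are stated in Section \ref{sec-results}. Sections \ref{sec-top} and \ref{sec-tunnel} contain the topological and the quantum part of the reconstruction. Optimality is proved in Section \ref{sec-disguise}. We close with an example and some questions.

\section{Sensor networks: the model}\label{sec-model}

By a \emph{phase space} we mean a closed connected symplectic manifold $(M^{2n},\omega)$, $n\geq1$, with $[\omega]/2\pi$ integral, equipped with a compatible almost complex structure and a Berezin-Toeplitz quantization. The latter is a family of spaces $\Hilb_\hbar$, $1/\hbar\in\mathbb N$, of sections of the powers of a prequantum line bundle, as in \cite[Theorem 1.1]{Ch}. On a K\"ahler manifold one may take the holomorphic sections. We write $d$ for the associated Riemannian distance, $B(x,r)$ for open balls, and $\mu$ for the volume normalized to have mass $1$. Fix $r_M>0$ such that all balls of radius $\leq r_M$ are strongly convex. The Toeplitz operator $T_\hbar(f)$ is the compression to $\Hilb_\hbar$ of the multiplication by $f$.

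A \emph{network} is a finite family of Borel functions $f_z:M\to[0,1]$, $z\in Z$, with $\sum_z f_z=1$ and $\int f_z\,d\mu>0$. It has \emph{range} $\leq\epsilon$ if every $\supp f_z$ has diameter $\leq\epsilon$. Prepare the system in the maximally mixed state and measure $\{T_\hbar(f_z)\}$ twice, with the L\"uders rule of state reduction. As shown in \cite{P}, the outcome $(z,w)$ has probability
$$p_{zw}=\frac{\operatorname{trace}\big(T_\hbar(f_z)T_\hbar(f_w)\big)}{\dim\Hilb_\hbar}\;.$$
Put $p_z=\sum_wp_{zw}$ and $q_{zw}=p_{zw}/(p_zp_w)$. All we need from quantization is the following standard consequence of the kernel asymptotics, derived in Section \ref{sec-tunnel}.

\begin{prop}\label{prop-kernel}
There is a symmetric probability measure $P=b\cdot\mu\otimes\mu$ on $M\times M$, depending on $\hbar$ but not on the network, such that $p_{zw}=\int f_z(x)f_w(y)\,dP$. Its marginal $\beta$ has a smooth density $1+\bigo(\hbar)$ with respect to $\mu$. For every $J$, uniformly on $M\times M$,
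\begin{equation}\label{eq-gauss}
b(x,y)=\frac{\operatorname{Vol}(M)}{(2\pi\hbar)^n}\,e^{-d(x,y)^2/2\hbar}\,(1+o(1))+\bigo(\hbar^J)\;.
\end{equation}
\end{prop}

Let $\epsilon=\epsilon(\hbar)>0$. Two phase spaces $M,M'$ are \emph{indistinguishable at range $\epsilon$} if for all small $\hbar$ they carry networks of range $\leq\epsilon(\hbar)$, indexed by the same set $Z=Z_\hbar$, such that
\begin{equation}\label{eq-indist}
\sum_{z,w\in Z}|p_{zw}-p'_{zw}|=\bigo(\hbar^\infty)\;.
\end{equation}
Here and below, primes refer to $M'$. When \eqref{eq-indist} holds, no test based on polynomially many (in $1/\hbar$) independent runs of the experiment can tell the two systems apart.

\section{What the registration data determine}\label{sec-results}

\begin{thm}\label{thm-main}
Let $M$ and $M'$ be phase spaces.
\begin{itemize}
\item[{\rm(a)}] If they are indistinguishable at range $\epsilon$ and $\liminf_{\hbar\to0}\epsilon/\sqrt\ell<\infty$, then they are homeomorphic.
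\item[{\rm(b)}] If $\dim M=\dim M'$ and $\epsilon/\sqrt\ell\to\infty$, then they are indistinguishable at range $\epsilon$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm-fine}
Let $M$ and $M'$ be phase spaces.
\begin{itemize}
\item[{\rm(a)}] If they are indistinguishable at range $\epsilon$ and $\liminf_{\hbar\to0}\epsilon/\ell<\infty$, then they are isometric, and in particular diffeomorphic.
\item[{\rm(b)}] If they are PL homeomorphic and $\epsilon/\ell\to\infty$, then they are indistinguishable at range $\epsilon$.
\item[{\rm(c)}] If they are indistinguishable at every range $\epsilon$ with $\epsilon/\ell\to\infty$, then they are bi-Lipschitz homeomorphic.
\end{itemize}
\end{thm}

In part (b) of both theorems the networks can be chosen smooth, with at most $\hbar^{-n}$ sensors.

We turn to the recipe. Call a CW complex $Y$ a \emph{homotopy image} of a map $i:K\to L$ if $i\simeq vu$, where $u:K\to Y$ has a right homotopy inverse and $v:Y\to L$ has a left homotopy inverse. Such a $Y$ is unique up to homotopy equivalence (Lemma \ref{lem-unique}). Since $u_*$ is onto and $v_*$ is injective, the homology of $Y$ with any coefficients is the image of $i_*$.

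Given $m>0$, let $G_m$ be the graph on $Z$ in which distinct $z,w$ are adjacent when $q_{zw}\geq\hbar^m$. For any graph $G$ and integer $k\geq1$, let $Q^k(G)$ be the complex whose simplices are the sets of vertices of diameter $\leq k$ in the path metric $\dist_G$.

\begin{thm}\label{thm-recipe}
Fix $m\geq2n+2$ and put $\ell_m=\sqrt m\,\ell$. There is $\hbar_0>0$, depending only on the phase space and on $m$, with the following property. Take $\hbar<\hbar_0$ and any network of range $\leq\epsilon$. Let $\nu$ be the largest number of supports met by a ball of radius $3(\epsilon+\ell_m)$. If
\begin{equation}\label{eq-window}
\min\Big(\nu,\;4+\frac{4\epsilon}{\ell_m}\Big)\leq k\leq\frac{r_M}{2(\epsilon+\ell_m)}\;,
\end{equation}
then $M$ is the homotopy image of $Q^1(G_m)\subset Q^k(G_m)$.
\end{thm}

For $\epsilon=A\sqrt\ell$ and small $\hbar$, an integer $k$ satisfying \eqref{eq-window} exists as soon as $\sqrt m>8A^2/r_M$. For $\epsilon=o(\sqrt\ell)$ one can take $k=\lceil\ell^{-1/2}\rceil$. Networks with bounded $\nu$ may even have a small range independent of $\hbar$. This includes indicator functions of disjoint cells, for which the classical probabilities $\int f_zf_w\,d\mu$ vanish whenever $z\neq w$.

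The last statement concerns the setting of \cite{P}. In it, balls and $r_M$ may refer to an arbitrary Riemannian metric.

\begin{thm}\label{thm-round}
Let $\lambda\geq1$ and $0<5\lambda^3a\leq r_M$. Let $Z\subset M$ be a finite set such that the balls $B(z,a/(4\lambda))$ cover $M$, and let $\{f_z\}$ be a continuous partition of unity with
$$B(z,a/(2\lambda))\subset\supp f_z\subset B(z,\lambda a/2)\;.$$
Then for every $m>0$ and all sufficiently small $\hbar$, $M$ is the homotopy image of $Q^1(G_m)\subset Q^k(G_m)$, where $k=\lceil4\lambda^2\rceil$.
\end{thm}

The hypotheses of the main theorem of \cite{P} imply these for the smaller of its two ranges $a<b$. Indeed, in the notation used there, $r_M=4r'$, the set $Z$ is an $r/2$-net, $a>2r\lambda$ and $4\lambda^2a<b<2r'/\lambda$. Thus we obtain the homotopy type in place of homology, and we need neither the second range nor assumptions ($\clubsuit$) and ($\diamondsuit$) of \cite{P}.

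\section{From graphs to manifolds}\label{sec-top}

In this section $M$ and $M'$ are closed connected oriented Riemannian manifolds of positive even dimension. From now on $C,c$ denote positive constants which depend only on $M$ and $M'$ and may change from line to line.

\subsection{Sketches}

For vertices of a graph, $z\sim w$ means that they are equal or adjacent. Let $0<\sigma\leq\delta$. A finite graph $G$ is a \emph{$(\sigma,\delta)$-sketch} of $M$ if one can assign to its vertices points $x_z$ and sets $A_z$ covering $M$, with $x_z\in A_z\subset B(x_z,\delta/2)$, so that:
\begin{itemize}
\item[(S1)] if $x\in A_z$, $y\in A_w$ and $d(x,y)\leq\sigma$, then $z\sim w$;
\item[(S2)] if $z\sim w$, then $d(x_z,x_w)<\delta$.
\end{itemize}
This property survives decreasing $\sigma$ and increasing $\delta$.

Cut a minimal geodesic from $x_z$ to $x_w$ into pieces of length $\leq\sigma$, and for each division point pick a set of the cover containing it. By (S1) we get a path in $G$ from $z$ to $w$. Together with (S2) this gives
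\begin{equation}\label{eq-dist}
d(x_z,x_w)/\delta\leq\dist_G(z,w)\leq\lfloor d(x_z,x_w)/\sigma\rfloor+1\;.
\end{equation}
Let $W_z$ be the open $\sigma/2$-neighbourhood of $A_z$, and fix a partition of unity $\{\chi_z\}$ subordinated to $\{W_z\}$. Note that
\begin{equation}\label{eq-W}
W_z\subset B(x_z,\delta)\;,\qquad W_z\cap W_w\neq\emptyset\;\Rightarrow\;z\sim w\;.
\end{equation}

\subsection{Homotopy images}

\begin{lemma}\label{lem-unique}
Any two homotopy images of a map are homotopy equivalent.
\end{lemma}

\begin{proof}
Let $v_1u_1\simeq v_2u_2$ be two factorizations, and let $r_j$ be a left inverse of $v_j$. Put $g=r_2v_1$ and $h=r_1v_2$. Then $gu_1\simeq u_2$ and $hu_2\simeq u_1$. Hence $hgu_1\simeq u_1$, and since $u_1$ has a right inverse, $hg\simeq\id$. Similarly $gh\simeq\id$.
\end{proof}

\begin{prop}\label{prop-image}
Let $G$ be a $(\sigma,\delta)$-sketch of $M$ such that each ball of radius $\delta$ meets at most $\nu$ of the sets $A_z$. If $\min(\nu,2\delta/\sigma)\leq k\leq r_M/\delta$, then $M$ is the homotopy image of $Q^1(G)\subset Q^k(G)$.
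\end{prop}

\begin{proof}
Write $\check C_s$ for the nerve of the cover $\{B(x_z,s)\}$. We claim that
$$Q^1(G)\subset\check C_\delta\subset Q^k(G)\subset\check C_{k\delta}\;.$$
If $z$ is a vertex of a simplex of $Q^j(G)$, then by (S2) the point $x_z$ lies in $B(x_w,j\delta)$ for all its vertices $w$. This gives the outer inclusions. For the middle one, suppose $d(x_z,x_w)<2\delta$. If $k\geq2\delta/\sigma$, then $\dist_G(z,w)\leq k$ by \eqref{eq-dist}. If $k\geq\nu$, consider the path constructed before \eqref{eq-dist}. All its sets meet the ball of radius $\delta$ about the midpoint of the geodesic. It therefore visits at most $\nu$ distinct vertices, and again $\dist_G(z,w)\leq k$.

By \eqref{eq-W}, the functions $\chi_z$ are the barycentric coordinates of a map $\chi:M\to Q^1(G)$. According to the nerve theorem \cite[Section 4.G]{H}, if all non-empty intersections of a finite open cover of $M$ are contractible, then any subordinated partition of unity defines a homotopy equivalence to the nerve. Since $k\delta\leq r_M$, the map $\chi$ is a homotopy equivalence both to $\check C_\delta$ and to $\check C_{k\delta}$. It follows that $\check C_\delta\simeq M$ and that $Q^1(G)\subset\check C_\delta$ has a right homotopy inverse. It also follows that $\check C_\delta\subset\check C_{k\delta}$ is an equivalence, so $\check C_\delta\subset Q^k(G)$ has a left homotopy inverse.
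\end{proof}

\subsection{Two manifolds with a common sketch}

We shall use the $\alpha$-approximation theorem, due to Chapman and Ferry \cite{CF} in dimensions $\geq5$ and proved in dimension $4$ in \cite{FW}. It states that if $\dim M\geq4$, there is $\alpha>0$ with the following property. Let $\dim M'=\dim M$, and let $\phi:M\to M'$ and $\psi:M'\to M$ be continuous. Suppose that $\psi\phi\simeq\id$ by a homotopy whose tracks have diameter $<\alpha$, and that $\phi\psi\simeq\id$ by a homotopy whose tracks have $\psi$-images of diameter $<\alpha$. Then $M$ and $M'$ are homeomorphic.

Our maps will have large Lipschitz constants, so the second condition is not immediate. The next lemma deals with this. It is a version of Ferry's theorem on maps with small fibers \cite{F}, and we include the argument in order to cover dimension $4$.

\begin{lemma}\label{lem-ferry}
There is $\eta=\eta(M,M')>0$ such that if $\phi:M\to M'$ and $\psi:M'\to M$ are continuous and both compositions move all points by at most $\eta$, then $M$ and $M'$ are homeomorphic.
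\end{lemma}

\begin{proof}
For small $\eta$, homotopies along geodesics show that $\phi$ and $\psi$ are inverse homotopy equivalences. Hence both manifolds have the same dimension $2n$, and $\phi$ has degree $\pm1$. For surfaces we are done, so let $2n\geq4$.

Fix $x\in M$, and for small $r>0$ put $U_r=\psi^{-1}(B(x,r))$. The ball $B=B(x,r+\eta)$ is contractible, contains $\phi^{-1}(U_r)$, and is mapped by $\phi$ into $U_{r+2\eta}$. The map $\phi:\phi^{-1}(U_r)\to U_r$ is proper and of degree $\pm1$, so by Poincar\'e duality it is onto in integral homology. Therefore the inclusion $U_r\subset U_{r+2\eta}$ vanishes on reduced homology. In particular $U_r$ lies in one component $U$ of $U_{r+2\eta}$.

This inclusion also vanishes on fundamental groups. Indeed, let $V$ be a component of $U_r$, and let $\Gamma$ be the image of $\pi_1(V)$ in $\pi_1(U)$. Lift $\phi|_B$ to the universal cover of $U$. The lift is proper over the preimage $\widetilde V$ of $V$, so its degree is a locally constant function on $\widetilde V$. On each fiber this function has finite support and sum $\pm1$. Each component of $\widetilde V$ meets a fiber in exactly $|\Gamma|$ points. Thus $|\Gamma|$ is finite and divides $1$.

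Attaching $1$-cells and $2$-cells to $U_r$, we conclude that $U_r\subset U_{r+2\eta}$ factors through a simply connected complex. Suppose inductively that for all small $r$ the inclusion $U_r\subset U_{r+s}$ factors through an $i$-connected complex, $i\geq1$. Consider
$$U_r\to Y_1\to U_{r+s}\to U_{r+s+2\eta}\to Y_2\to U_{r+2s+2\eta}$$
with $Y_1,Y_2$ $i$-connected. The map $Y_1\to Y_2$ vanishes on $H_{i+1}$, hence on $\pi_{i+1}$ by the Hurewicz theorem. So it extends over an $(i+1)$-connected complex obtained from $Y_1$ by attaching cells. It follows that for small $r$ and $\eta$, uniformly in $x$, every sphere of dimension $\leq2n$ in $U_r$ contracts in $U_{r+C\eta}$.

Now triangulate $M'$ so that the $\psi$-image of each simplex has diameter $<\eta$. Define a map on $M'\times\{0,1\}$ by $\id$ and $\phi\psi$, and note that $\psi\phi\psi$ is $\eta$-close to $\psi$. By the previous paragraph, this map extends over the cells $\tau\times[0,1]$, in the order of increasing $\dim\tau$, so that the $\psi$-image of each cell stays within $C\eta$ of $\psi(\tau)$. For $C\eta<\alpha$ the $\alpha$-approximation theorem applies.
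\end{proof}

\begin{prop}\label{prop-common}
{\rm(i)} There is $c>0$ such that if $M$ and $M'$ have a common $(\sigma,\delta)$-sketch with $\delta^2/\sigma<c$, then they are homeomorphic.

\noindent{\rm(ii)} If they have common $(\sigma_i,\delta_i)$-sketches with $\delta_i\to0$ and $\delta_i/\sigma_i\to L<\infty$, then they are $L$-bi-Lipschitz homeomorphic.
\end{prop}

\begin{proof}
For a common sketch, \eqref{eq-dist} gives
\begin{equation}\label{eq-quasi}
d(x_z,x_w)\leq(\delta/\sigma)\,d'(x'_z,x'_w)+\delta\;,
\end{equation}
and the same holds with $M$ and $M'$ interchanged.

(i) Note that $\delta\leq\delta^2/\sigma$ is small. Embed $M'$ in a Euclidean space. Let $\phi(x)$ be the image of $\sum_z\chi_z(x)x'_z$ under a smooth retraction of a tubular neighbourhood onto $M'$. If $x\in A_z$, all the points $x'_w$ occurring in this sum are $\delta$-close to $x'_z$, by \eqref{eq-W} and (S2). Hence $\phi$ is well defined, and $d'(\phi(x),x'_z)\leq C\delta$. Define $\psi:M'\to M$ in the same way.

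Let $x\in A_z$ and $\phi(x)\in A'_w$. Then $d'(x'_z,x'_w)\leq C\delta$, so $d(x_z,x_w)\leq C\delta^2/\sigma$ by \eqref{eq-quasi}. Moreover $d(x,x_z)\leq\delta$ and $d(\psi\phi(x),x_w)\leq C\delta$. Thus $\psi\phi$ moves points by at most $C\delta^2/\sigma$. The same is true for $\phi\psi$, and Lemma \ref{lem-ferry} applies.

(ii) A subsequence of the finite sets $\{(x_z,x'_z)\}$ converges in the Hausdorff metric to a compact subset of $M\times M'$ which projects onto both factors. By \eqref{eq-quasi} and its counterpart, this subset is the graph of an $L$-bi-Lipschitz homeomorphism.
\end{proof}

\section{Tunneling: proofs}\label{sec-tunnel}

\noindent{\bf Proof of Proposition \ref{prop-kernel}:}
Let $\Pi$ be the reproducing kernel of $\Hilb_\hbar$, and put $b=\operatorname{Vol}(M)^2|\Pi|^2/\dim\Hilb_\hbar$. The formula for $p_{zw}$ follows by computing the trace in an orthonormal basis, as in the appendix to \cite{P}. The density of the marginal is $\operatorname{Vol}(M)\Pi(x,x)/\dim\Hilb_\hbar$. By \cite[Theorem 1.1]{Ch}, for every $J$,
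$$\Pi=(2\pi\hbar)^{-n}E^{1/\hbar}\sum_{-J\leq j\leq J/2}\hbar^js_j+\bigo(\hbar^{-n+(J+1)/2})\;.$$
Here the $s_j$ are smooth, $s_0=1$ on the diagonal, and $s_{-j}=\bigo(d^{3j})$ for $j>0$. The section $E$ satisfies $|E|<1$ off the diagonal and $|E|^2=\exp(-d^2/2+\bigo(d^3))$ near it. In particular $\Pi(x,x)=(2\pi\hbar)^{-n}(1+\bigo(\hbar))$, which gives $\dim\Hilb_\hbar$ and the claim on $\beta$. Where $d\leq\hbar^{2/5}$ we have $d^3/\hbar\leq\hbar^{1/5}$, and \eqref{eq-gauss} follows from the expansion. Where $d\geq\hbar^{2/5}$, both $b$ and the Gaussian are $\bigo(\hbar^\infty)$.
\qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm-round}:}
Put $x_z=z$, $A_z=B(z,a/(4\lambda))$, $\sigma=a/(2\lambda)$ and $\delta=\lambda a$. Under the hypothesis of (S1) we have $d(z,w)<a/\lambda$, so the balls of radius $a/(2\lambda)$ about $z$ and $w$ overlap. The sets $\{f_z>0\}$ and $\{f_w>0\}$ are open and dense in the overlap. By Proposition \ref{prop-kernel}, $p_{zw}\to\int f_zf_w\,d\mu>0$, so $z\sim w$ for small $\hbar$. If $d(z,w)\geq\delta$, the supports are disjoint compact sets and $q_{zw}=\bigo(\hbar^\infty)$, which gives (S2). Thus $G_m$ is a $(\sigma,\delta)$-sketch. Since $2\delta/\sigma=4\lambda^2\leq k\leq5\lambda^2\leq r_M/\delta$, Proposition \ref{prop-image} applies.
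\qed

\medskip
For an arbitrary network, the supports say little about where the sensors actually respond. We replace them by the sets where the average of $f_z$ at scale $\sqrt\hbar$ is at least half of $p_z$.

\begin{prop}\label{prop-tunnel}
Fix $\bar n\geq n$ and $m>\bar n+1$, and put
$$t_-=\sqrt{2(m-\bar n-1)}\;,\qquad t_+=\sqrt{2(m+\bar n+1)}\;.$$
The following holds for all $\hbar$ below a bound independent of the network. Take a network of range $\leq\epsilon$ and a subset $Z_0\subset Z$ with $\sum_{z\notin Z_0}p_z\leq\hbar^{n+1}$. Let $G$ be a graph on $Z_0$ in which distinct $z,w$ are adjacent if $q_{zw}\geq2\hbar^m$ and are not adjacent if $q_{zw}\leq\hbar^m/2$. Then $G$ is a $(t_-\ell,\,2\epsilon+t_+\ell)$-sketch of $M$.
\end{prop}

\begin{proof}
All error terms below are independent of the network. Let $\bar f_z(x)$ be the $\mu$-average of $f_z$ over $B_x=B(x,\sqrt\hbar)$, and put
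$$A_z=\{x\in M:\ \bar f_z(x)\geq p_z/2\}\;.$$
We have $p_z=(1+\bigo(\hbar))\int f_z\,d\mu$, and $\mu(B_x)=(c+o(1))\hbar^n$ uniformly in $x$. By Fubini's theorem $\int\bar f_z\,d\mu=(1+o(1))p_z$. So $A_z$ is non-empty, and we pick $x_z\in A_z$. If a point $x$ belonged to no $A_z$ with $z\in Z_0$, we would get
$$1=\sum_{z\in Z}\bar f_z(x)\leq\frac12+C\hbar^{-n}\sum_{z\notin Z_0}p_z<1\;.$$
Hence these sets cover $M$. Since $A_z$ lies within $\sqrt\hbar$ of $\supp f_z$, its diameter is at most $\epsilon+2\sqrt\hbar<\epsilon+t_+\ell/2$.

Let $x\in A_z$, $y\in A_w$ and $d(x,y)\leq t_-\ell$. As $\sqrt\hbar=o(\ell)$, formula \eqref{eq-gauss} gives $b\geq\hbar^{-n+t_-^2/2+o(1)}$ on $B_x\times B_y$. Integrating over this set alone,
$$q_{zw}\geq\tfrac14\,\mu(B_x)\,\mu(B_y)\,\hbar^{-n+t_-^2/2+o(1)}\geq\hbar^{m-1+o(1)}\geq2\hbar^m\;.$$
This proves (S1). If $d(x_z,x_w)\geq2\epsilon+t_+\ell$, the supports of $f_z$ and $f_w$ are at distance $\geq t_+\ell-2\sqrt\hbar$. By \eqref{eq-gauss},
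$$q_{zw}\leq\hbar^{-n+t_+^2/2+o(1)}\leq\hbar^{m+1+o(1)}\leq\hbar^m/2\;,$$
which proves (S2).
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm-recipe}:}
Take $\bar n=n$ and $Z_0=Z$. Since $m\geq2n+2$, we have $t_-\geq\sqrt m$ and $t_+\leq2\sqrt m$. So $G_m$ is a sketch with $\sigma=\ell_m$ and $\delta=2(\epsilon+\ell_m)$. If $A_z$ meets a ball of radius $\delta$, then $\supp f_z$ meets the concentric ball of radius $3(\epsilon+\ell_m)$. Apply Proposition \ref{prop-image}.
\qed

\begin{cor}\label{cor-common}
Let $M$ and $M'$ be indistinguishable at range $\epsilon$. Put $\bar n=n+n'$ and fix $m>\bar n+1$. Then for all small $\hbar$ they have a common sketch with
$$\sigma=t_-\ell\;,\qquad\delta=4\epsilon+(t_++2)\ell\;.$$
\end{cor}

\begin{proof}
First we reduce the number of sensors. Cut $M$ and $M'$ into at most $\hbar^{-n}$ and $\hbar^{-n'}$ pieces of diameter $\leq\ell$. To each $z$ assign a piece meeting $\supp f_z$ and a piece meeting $\supp f'_z$. In both networks, add up the functions whose indices received the same pair of pieces. The sum in \eqref{eq-indist} does not increase, the new range is $\leq2\epsilon+\ell$, and now $|Z|\leq\hbar^{-\bar n}$.

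Let $Z_0=\{z:p_z\geq\hbar^{2\bar n+2}\}$. The remaining sensors have total probability at most $\hbar^{\bar n+2}+\bigo(\hbar^\infty)$ in either system. On $Z_0\times Z_0$ we have $q_{zw}-q'_{zw}=\bigo(\hbar^\infty)$ uniformly. Therefore the graph on $Z_0$ defined by $q_{zw}\geq\hbar^m$ satisfies the hypotheses of Proposition \ref{prop-tunnel} for both phase spaces.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm-main}(a):}
Suppose $\epsilon\leq A\sqrt\ell$ along a sequence $\hbar\to0$. Along it, the sketches of Corollary \ref{cor-common} satisfy $\delta^2/\sigma\leq16A^2/t_-+o(1)$. Choose $m$ large, then $\hbar$ small, and apply Proposition \ref{prop-common}(i).
\qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm-fine}(a),(c):}
Suppose $\epsilon\leq A\ell$ along a sequence $\hbar\to0$. For each $m$ we get common sketches with arbitrarily small $\delta$ and $\delta/\sigma\leq(4A+t_++2)/t_-$. This bound tends to $1$ as $m\to\infty$. Proposition \ref{prop-common}(ii) yields a distance-preserving bijection, which is smooth by the Myers-Steenrod theorem. This proves (a).

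Let $\Lambda(\sigma)$ be the infimum of $\delta/\sigma$ over all common $(\sigma,\delta)$-sketches. It is finite, as the one-vertex graph shows. If there is no bi-Lipschitz homeomorphism, then $\Lambda(\sigma)\to\infty$ as $\sigma\to0$, by Proposition \ref{prop-common}(ii). Fix $m$ and put $\epsilon=\ell\sqrt{\Lambda(t_-\ell)}$, so that $\epsilon/\ell\to\infty$. By Corollary \ref{cor-common}, indistinguishability at this range would give $\Lambda(t_-\ell)=\bigo(\sqrt{\Lambda(t_-\ell)})$, a contradiction. This proves (c).
\qed

\section{Disguising a phase space}\label{sec-disguise}

Throughout this section $\dim M=\dim M'=2n$. We proceed in three steps. First we compare the manifolds with the cube $I=[0,1]^{2n}$. Next we show that a suitable coupling of $\mu$ and $\mu'$ produces networks with the same statistics. Finally we construct the couplings.

\subsection{Volume-preserving maps}

A measure on a triangulated manifold is \emph{simplicial} if it has a constant positive density on each top simplex. We use three known results.
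\begin{itemize}
\item Two simplicial measures of equal mass on a compact connected PL manifold differ by a PL homeomorphism \cite[Theorem 3]{K}.
\item A Euclidean ball can be mapped onto a cube by a volume-preserving bi-Lipschitz homeomorphism \cite{GHKR}.
\item Two positive H\"older densities of equal mass on a closed ball differ by a $C^1$-diffeomorphism which is the identity on the boundary \cite{DM}.
\end{itemize}

\begin{lemma}\label{lem-maps}
{\rm(i)} There is a Lipschitz surjection $\iota:I\to M$ which takes the Lebesgue measure to $\mu$, is injective on the open cube, and satisfies $\iota(B(u,r))\supset B(\iota(u),cr)$ for every ball $B(u,r)$ in the open cube.

\noindent{\rm(ii)} For each integer $k\geq1$ there are a $Ck$-Lipschitz map $\pi_k:M\to I$ and a finite partition of $M$, up to a null set, into sets $S_i$ of positive measure and diameter $\leq C/k$, such that $\pi_k$ takes $\mu|_{S_i}$ to $\mu(S_i)$ times the Lebesgue measure.

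\noindent{\rm(iii)} If $M$ and $M'$ are PL homeomorphic, some bi-Lipschitz homeomorphism $M\to M'$ takes $\mu$ to $\mu'$.
\end{lemma}

\begin{proof}
Take a smooth triangulation of $M$. By the first two results, each top simplex is identified with a ball by a bi-Lipschitz map with constant Jacobian. The density of $\mu$ becomes a positive Lipschitz function on the ball. By the third result it can be made constant without moving the boundary. We may thus identify $M$, by a bi-Lipschitz homeomorphism, with a piecewise Euclidean complex $X$ on which $\mu$ is simplicial. Now (iii) follows from the first result.

(i) Glue the top simplices of $X$ only along the facets corresponding to a spanning tree of the dual graph. The outcome $X_0$ is a PL ball, since it is built by successively attaching a simplex along one boundary facet. Its interior consists of the open top simplices and the glued open facets. So the natural surjection $X_0\to X$ is an injective local isometry on the interior. Pull back $\mu$ to $X_0$, and precompose with a measure-preserving PL homeomorphism $I\to X_0$ to obtain $\iota$. On the open cube, $\iota$ is an open embedding which changes lengths of paths by a bounded factor. Hence a path of length $<cr$ starting at $\iota(u)$ cannot leave $\iota(B(u,r))$.

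(ii) Let $\Delta=\{0\leq u_1\leq\dots\leq u_{2n}\leq1\}$. Colouring the vertices of the barycentric subdivision of $X$ by dimension gives a simplicial map $\pi:X\to\Delta$ which is an affine isomorphism on each top simplex of the subdivision. Let $F:\R^{2n}\to\Delta$ replace each coordinate by its distance to $2\Z$ and then sort the coordinates. The hyperplanes $u_i\in\Z$ and $u_i\pm u_j\in2\Z$ cut $\R^{2n}$ into simplices, each mapped by $F$ isometrically onto $\Delta$. The dilated simplex $k\Delta$ is a union of such simplices. Thus $x\mapsto F(k\pi(x))$ is $Ck$-Lipschitz, and $X$ is tiled by simplices $S_i$ of diameter $\leq C/k$ which it maps affinely onto $\Delta$. Compose it with a PL homeomorphism $\Delta\to I$ of constant Jacobian.
\end{proof}

\subsection{Matching the statistics}

\begin{prop}\label{prop-match}
Let $\sigma\leq\delta$ be functions of $\hbar$ with $\sigma\to0$ and $\sigma/\ell\to\infty$. Suppose that for each $\hbar$ there is a probability measure $\gamma$ on $M\times M'$ with marginals $\mu,\mu'$, concentrated on a set $R$ such that for all $(x,x'),(y,y')\in R$
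\begin{equation}\label{eq-coupling}
\min\big(d(x,y),d'(x',y')\big)\leq\sigma\;\Rightarrow\;\max\big(d(x,y),d'(x',y')\big)\leq\delta\;.
\end{equation}
Then $M$ and $M'$ are indistinguishable at range $3\delta$, by smooth networks with at most $\hbar^{-n}$ sensors.
\end{prop}

\begin{proof}
Every construction on $M$ is also carried out on $M'$. Put $\eta=\sqrt{\ell\sigma}$, so that $\ell=o(\eta)$ and $\eta=o(\sigma)$.

\medskip\noindent{\it Step 1: cells.}
Cut $I$ into $N\asymp\sigma^{-2n}$ equal cubes whose images under $\iota$ and $\iota'$ have diameter $\leq\sigma/4$. Note that $N\leq\hbar^{-n}$ for small $\hbar$. The images of the open cubes are disjoint. Assign each remaining point of $M$ to a closed cube whose image contains it. This gives a Borel partition of $M$ into cells $D_z$ of measure $1/N$. The matrix $N\gamma(D_z\times D'_w)$ is doubly stochastic. By Birkhoff's theorem we can renumber the cells so that its diagonal is positive. Choose $(x_z,x'_z)\in R\cap(D_z\times D'_z)$.

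We need cells of equal $\beta$-measure, and obtain them by Moser's method. Write $\beta=(1+h)\mu$, where $h=\bigo(\hbar)$, and solve $\operatorname{div}\nabla v=h$. The gradient of the Green function is integrable, so $\nabla v=\bigo(\hbar)$. The flow of $-\nabla v/(1+th)$, $t\in[0,1]$, takes $\mu$ to $\beta$ and moves points by $\bigo(\hbar)$. Replace the cells by their images, keeping the points $x_z$. Then:
\begin{itemize}
\item[(C1)] $\beta(D_z)=1/N$, $D_z\subset B(x_z,\sigma/3)$, and $D_z$ contains a ball of radius $c\sigma$;
\item[(C2)] the points of $D_z$ within distance $\eta$ of $M\setminus D_z$ have $\beta$-measure $o(1/N)$.
\end{itemize}
Indeed, both follow from Lemma \ref{lem-maps}(i). The points in (C2) come from the $C\eta$-neighbourhood of the boundary of a small cube, and $\eta=o(\sigma)$.

\medskip\noindent{\it Step 2: sensors.}
Call distinct $z,w$ \emph{neighbours} if $d(x_z,x_w)\leq\sigma$ or $d'(x'_z,x'_w)\leq\sigma$. By (C1) and a volume count, each $z$ has at most $C$ neighbours. For neighbours, both distances are $\leq\delta$ by \eqref{eq-coupling}. Distinct cells which are not neighbours are at distance $\geq\sigma/3$ in both manifolds.

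For each ordered pair of neighbours choose a ball $O_{zw}$ of radius $c\sigma$, with a smaller $c$, so that the concentric balls $2O_{zw}$ of twice the radius are pairwise disjoint and $2O_{zw}\subset D_z$. There is a constant $\kappa>0$ with $\beta(O_{zw})\geq\kappa/N$ and $\beta'(O'_{zw})\geq\kappa/N$. Given parameters $\theta_{zw}=\theta_{wz}\in[0,\kappa/(2N)]$, put
$$g_{zw}=\frac{\theta_{zw}}{\beta(O_{zw})}\,1_{O_{zw}}\leq\frac12\;,\qquad f_z=1_{D_z}+\sum_w(g_{wz}-g_{zw})\;,$$
where the sum runs over the neighbours of $z$. In words, the sensor $z$ hands a part of $O_{zw}$ over to $w$ and receives the same mass in return. The $f_z$ form a network with $\int f_z\,d\beta=1/N$. As $f_z$ vanishes outside $B(x_z,\delta+\sigma/3)$, the range is less than $3\delta$.

\medskip\noindent{\it Step 3: tuning.}
Modify $P$ by moving each point $(x,y)$ with $d(x,y)\geq\eta$ to $(x,x)$. The resulting measure $\widetilde P$ is symmetric and has marginal $\beta$. Since $\eta/\ell\to\infty$, formula \eqref{eq-gauss} shows that $P-\widetilde P$ has total variation $\bigo(\hbar^\infty)$. Write $\langle f,g\rangle=\int f(x)g(y)\,d\widetilde P$. Then $\sum_{z,w}|p_{zw}-\langle f_z,f_w\rangle|=\bigo(\hbar^\infty)$, so it suffices to make the matrices $\langle f_z,f_w\rangle$ exactly equal on $M$ and $M'$.

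Let $d(x,y)<\eta$. If neither point lies in one of the balls $O_{uv}$, then $f_z(x)f_w(y)=1_{D_z}(x)1_{D_w}(y)$. Otherwise, for small $\hbar$, both points lie in a single ball $2O_{uv}$, where the only non-zero functions are $f_u=1-g_{uv}$ and $f_v=g_{uv}$. Consequently $\langle f_z,f_w\rangle=0$ if $z\neq w$ are not neighbours, while for neighbours
$$\langle f_z,f_w\rangle=\widetilde P(D_z\times D_w)+\langle1-g_{zw},g_{zw}\rangle+\langle1-g_{wz},g_{wz}\rangle\;.$$
This is a continuous function of the single parameter $\theta_{zw}$. At $\theta_{zw}=0$ it is $o(1/N)$ by (C2). Each of the last two terms is at least $\theta_{zw}/2$, so at $\theta_{zw}=\kappa/(2N)$ it is at least $\kappa/(2N)$. We can therefore choose the parameters, independently for each pair, so that $\langle f_z,f_w\rangle=\kappa/(2N)$ for all neighbours.

Do the same on $M'$, with its own parameters. The two matrices now agree off the diagonal. All their row sums equal $1/N$, so they agree on the diagonal too.

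Finally, apply to all the $f_z$ one smoothing Markov kernel, supported so close to the diagonal that each $f_z$ changes by at most $e^{-1/\hbar}$ in $L^1$ and the range stays below $3\delta$. This preserves \eqref{eq-indist}.
\end{proof}

\subsection{Exchanging two scales}

In both proofs below we replace $\epsilon$ by $\min(\epsilon,\ell^{1/4})$, so that $\epsilon\to0$.

\medskip
\noindent{\bf Proof of Theorem \ref{thm-fine}(b):}
Lemma \ref{lem-maps}(iii) provides a measure-preserving $L$-bi-Lipschitz homeomorphism. Let $R$ be its graph and $\gamma$ the lift of $\mu$ to $R$. Apply Proposition \ref{prop-match} with $\delta=\epsilon/3$ and $\sigma=\delta/L$.
\qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm-main}(b):}
We wrap every small piece of $M$ around the whole of $M'$, and vice versa. With the notation of Lemma \ref{lem-maps}, put
$$\Phi=\iota'\circ\pi_k:M\to M'\;,\qquad\Phi'=\iota\circ\pi'_k:M'\to M\;.$$
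These maps are $Ck$-Lipschitz. The sets
$$Y_{ij}=S_i\cap\Phi^{-1}(S'_j)\;,\qquad Y'_{ij}=S'_j\cap(\Phi')^{-1}(S_i)$$
partition $M$ and $M'$ up to null sets, and
$$\mu(Y_{ij})=\mu(S_i)\,\mu'(S'_j)=\mu'(Y'_{ij})\;.$$
Hence the measure
$$\gamma=\sum_{i,j}\frac{\mu|_{Y_{ij}}\otimes\mu'|_{Y'_{ij}}}{\mu(S_i)\,\mu'(S'_j)}$$
has marginals $\mu$ and $\mu'$. It is concentrated on $R=\bigcup Y_{ij}\times Y'_{ij}$.

For $(x,x')\in R$, the points $\Phi(x)$ and $x'$ lie in the same $S'_j$, while $\Phi'(x')$ and $x$ lie in the same $S_i$. Therefore any $(x,x'),(y,y')\in R$ satisfy
$$d'(x',y')\leq Ck\,d(x,y)+C/k\;,\qquad d(x,y)\leq Ck\,d'(x',y')+C/k\;.$$
So \eqref{eq-coupling} holds with $\sigma=k^{-2}$ and $\delta=C_1/k$, where $C_1\geq1$ does not depend on $k$. Take $k=\lceil3C_1/\epsilon\rceil$. Then $3\delta\leq\epsilon$ and $\sigma/\ell\asymp\epsilon^2/\ell\to\infty$. Proposition \ref{prop-match} completes the proof.
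\qed

\section{Discussion and open questions}

It is asked in \cite{P} whether symplectic topology can be inferred as well. For two registrations and data known modulo $\bigo(\hbar^\infty)$, the symplectomorphism type is not determined at any range. On $\R^4/\Z^4$ put
$$\omega_1=dx_1\wedge dx_2+dx_3\wedge dx_4\;,\qquad\omega_2=dx_1\wedge dx_3+dx_4\wedge dx_2\;.$$
The forms $\omega=10\pi\omega_1$ and $\omega'=2\pi(3\omega_1+4\omega_2)$ are K\"ahler for the same flat metric. They are not symplectomorphic, since $[\omega]/2\pi$ is divisible by $5$ while $[\omega']/2\pi$ is primitive. Both Bergman kernels are periodizations of Bargmann kernels, so both have modulus $(2\pi\hbar)^{-2}e^{-d^2/4\hbar}+\bigo(e^{-c/\hbar})$. Hence every network gives the same statistics for $\omega$ and $\omega'$ up to $\bigo(\hbar^\infty)$. It would be interesting to know how much a third registration adds.

Our results locate the threshold of indistinguishability for non-homeomorphic phase spaces of equal dimension, and for PL homeomorphic ones which are not isometric. For pairs which are homeomorphic but not PL homeomorphic, they only place it between $\ell$ and $\sqrt\ell$. The letters PL cannot simply be deleted from Theorem \ref{thm-fine}(b). By Donaldson and Sullivan \cite{DS}, the Barlow surface and the blow-up of $\mathbb{C}P^2$ at eight points are homeomorphic but not quasiconformally equivalent, hence not bi-Lipschitz equivalent. By Theorem \ref{thm-fine}(c), the statistics tell them apart at some range of order larger than $\ell$. Up to which range do exotic smooth structures in dimension four remain visible?

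Finally, the disguises of Section \ref{sec-disguise} depend on $\hbar$ and match the probabilities only modulo $\bigo(\hbar^\infty)$. We do not claim that they deceive an observer who knows all the probabilities exactly.

\begin{thebibliography}{99}

\bibitem{CF} Chapman, T.A., and Ferry, S., {\it Approximating homotopy equivalences by homeomorphisms,} Amer. J. Math. {\bf 101} (1979), 583--607.

\bibitem{Ch} Charles, L., {\it Quantization of compact symplectic manifolds,} J. Geom. Anal. {\bf 26} (2016), 2664--2710.

\bibitem{CO} Chazal, F., and Oudot, S.Y., {\it Towards persistence-based reconstruction in Euclidean spaces,} Proc. 24th Symposium on Computational Geometry, 2008; arXiv:0712.2638.

\bibitem{DM} Dacorogna, B., and Moser, J., {\it On a partial differential equation involving the Jacobian determinant,} Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 7} (1990), 1--26.

\bibitem{DS} Donaldson, S.K., and Sullivan, D.P., {\it Quasiconformal $4$-manifolds,} Acta Math. {\bf 163} (1989), 181--252.

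\bibitem{F} Ferry, S., {\it Homotoping $\epsilon$-maps to homeomorphisms,} Amer. J. Math. {\bf 101} (1979), 567--582.

\bibitem{FW} Ferry, S., and Weinberger, S., {\it Curvature, tangentiality, and controlled topology,} Invent. Math. {\bf 105} (1991), 401--414.

\bibitem{GHKR} Griepentrog, J.A., H\"oppner, W., Kaiser, H.-C., and Rehberg, J., {\it A bi-Lipschitz continuous, volume preserving map from the unit ball onto a cube,} Note di Matematica {\bf 28} (2008), no. 1.

\bibitem{H} Hatcher, A., {\it Algebraic topology.} Cambridge University Press, 2002.

\bibitem{IKPS} Ioos, L., Kaminker, V., Polterovich, L., and Shmoish, D., {\it Spectral aspects of the Berezin transform,} arXiv:1811.03155.

\bibitem{K} Kuperberg, G., {\it A volume-preserving counterexample to the Seifert conjecture,} Comment. Math. Helv. {\bf 71} (1996), 70--97; arXiv:math/9504230.

\bibitem{L} Latschev, J., {\it Vietoris-Rips complexes of metric spaces near a closed Riemannian manifold,} Arch. Math. (Basel) {\bf 77} (2001), 522--528.

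\bibitem{OW} Oudot, S., and Waas, L., {\it Function-Rips complexes in persistent homotopy theory: stability and persistent Latschev theorems,} arXiv:2603.23460.

\bibitem{P} Polterovich, L., {\it Inferring topology of quantum phase space,} with an appendix by L. Charles, J. Appl. Comput. Topol. {\bf 2} (2018), 61--82; arXiv:1710.02983.

\end{thebibliography}
\end{document}
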